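\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Sd}{\mathcal S_d}
\newcommand{\Sp}{\mathcal S_d^+}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\WIS}{\operatorname{WIS}_d}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\Cpol}{\mathcal C^\infty_{\mathrm{pol}}}
\newcommand{\wt}[1]{\langle #1\rangle}

\title{A short proof of the exact and high-order simulation\\ theorems for Wishart processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ahdida and Alfonsi [\textit{Ann. Appl. Probab.} \textbf{23} (2013) 1025--1073] split the Wishart generator into commuting operators that can be simulated exactly, and obtained an exact sampler and high-order schemes for every degree $\alpha\ge d-1$. We give a short proof of these results. On a suitable family of exponentials, the generator acts by translating the parameter, which gives the splitting. The elementary processes are Gram matrices, identified by one use of It\^o's formula with no discussion of ranks. The order of a scheme has to be checked only on polynomials. The proof also lowers the cost of exact sampling from $O(d^4)$ to $O(d^3)$ and removes the restriction on the coefficients in the third-order convergence theorem.
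\end{abstract}

\section*{Introduction}

This paper is about the simulation of diffusions on the cone $\Sp$ of positive semidefinite $d\times d$ matrices, $d\ge2$. We first recall what these processes are; the notation is collected at the end of the Introduction. An affine diffusion on $\Sp$ solves
\begin{equation}\label{sde}
dX_t=\bigl(\bar\alpha+B(X_t)\bigr)\,dt+\sqrt{X_t}\,dW_t\,a+a^T\,dW_t^T\sqrt{X_t},\qquad X_0=x\in\Sp ,
\end{equation}
where $W$ is a $d\times d$ Brownian matrix, $a$ is a $d\times d$ matrix, $\bar\alpha\in\Sp$, and $B$ is a linear map on symmetric matrices. It is a Wishart process when
\begin{equation}\label{wis}
\bar\alpha=\alpha a^Ta,\qquad B(x)=bx+xb^T,
\end{equation}
for a real number $\alpha$ and a $d\times d$ matrix $b$. As in \cite{AA}, we start from the following result of Bru \cite{Bru} and Cuchiero et al.\ \cite{CFMT}.

\begin{theorem}\label{exist}
Assume that $\bar\alpha-(d-1)a^Ta\in\Sp$, and that $\Tr(B(x)y)\ge0$ whenever $x,y\in\Sp$ and $\Tr(xy)=0$. Then \eqref{sde} has an $\Sp$-valued weak solution, unique in law; equivalently, its martingale problem is well posed. The assumptions hold for \eqref{wis} when $\alpha\ge d-1$.
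\end{theorem}

These assumptions are in force throughout. In the Wishart case, $\WIS(x,\alpha,b,a)$ is the law of the process and $\WIS(x,\alpha,b,a;t)$ is the law of $X_t$.

For integer $\alpha$, exact samplers go back to Odell and Feiveson \cite{OF} and Gleser \cite{Gleser}. Ahdida and Alfonsi \cite{AA} reached every real $\alpha\ge d-1$; see also the book \cite{Abook}. Their main result says that the generator of a canonical Wishart process is a sum of commuting operators, that the corresponding transitions may be performed one after the other, and that each is an explicit function of Gaussian variables and one squared Bessel variable \cite[Theorem 7, Proposition 8, Theorem 9]{AA}. From it they derive schemes of weak orders two and three \cite[Theorems 18, 20, 22]{AA}.

In \cite{AA}, the commutation is a direct calculation that is not printed, and the composition rule is then deduced by summing exponential series. The elementary process is built from an SDE containing the inverse of an extended Cholesky factor, whose covariations and positivity are checked separately. A Riccati equation and a change of basis reduce the general process to the canonical one. The error analysis uses exponential moments, and one of its steps is referred to the preprint version and its ``immersion property.''

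We prove the same theorems without these steps. The exact simulation result rests on two identities, \eqref{key} and \eqref{ito} below, and its whole proof is Lemma~\ref{transl}, Proposition~\ref{laplace} and Theorems~\ref{split} and~\ref{rankone}. The discretization results then follow from a comparison of moments. The argument also settles two points left open in \cite{AA}. One Cholesky factor can be carried through all the elementary steps, so that a sample costs $O(d^3)$ operations. The third-order scheme converges at that order for all $a$ and $b$, whereas \cite{AA} assumes that $a$ is invertible or that $b$ commutes with $a^Ta$.

Several ingredients are known. The Laplace transform of the process is classical \cite{Bru}, and its expression in the inverse variable is central in Letac and Massam \cite{LM}. For $\alpha>d-1$ and nonsingular covariances, the composition rule of Theorem~\ref{split} is a case of the mixture theorem of Genest, MacKay and Ouimet \cite{GMO}, who also argue by transforms. Wishart kernels indexed by a cone appear in Wang \cite[Appendix B]{Wang}. Formula \eqref{gram} is the elementary solution of \cite{AA}, rewritten in the Gram form that Bru uses for integer $\alpha$. In the error analysis, we use Milstein's comparison of the moments of increments \cite{Mil}, the telescoping sum of Talay and Tubaro \cite{TT}, and the invariance of polynomials \cite{CKT}. Alfonsi and Lombardo \cite{AL} use polynomial test functions and similar norms in dimension one. The shift from $\alpha$ to $\alpha+2$ in Appendix~\ref{appreg} is an idea of \cite{AA}. No statement of \cite{AA} is used in our proofs.

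The paper has three main sections. Section~\ref{sec1} computes the action of the generator on exponentials. Section~\ref{sec2} proves the splitting and the exact simulation theorem. Section~\ref{sec3} treats the discretization schemes, with two estimates proved in the Appendix.

\subsection*{Notation}
\begin{itemize}
\item $\Sd$ is the space of real symmetric $d\times d$ matrices. We write $|\cdot|$ for the Euclidean or Frobenius norm and $\adj$ for the adjugate. The canonical basis of $\R^d$ is $(e_i)$, and $I_d^n=\sum_{i\le n}e_ie_i^T$.
\item $D$ is the gradient on $\Sd$ for the scalar product $\Tr(xy)$, so that $De^{\Tr(hx)}=he^{\Tr(hx)}$. Partial derivatives $\partial^\gamma$ refer to the coordinates $(x_{i,j})_{i\le j}$.
\item $\Pol_k$ is the space of polynomials of degree at most $k$ on $\Sd$, with some fixed norm. The weight $\wt x=1+\Tr x$ belongs to $\Pol_1$ and is comparable with $1+|x|$ on $\Sp$.
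\item $\Cpol$ is the space of smooth functions on $\Sd$ all of whose derivatives have polynomial growth. A function is smooth on $\Sp$ if it is smooth in the interior and its derivatives extend continuously. We set
$\|f\|_{j,\ell}=\max_{|\gamma|\le j}\sup_{x\in\Sp}|\partial^\gamma f(x)|/\wt x^{\ell}$.
\item $\mathrm{BESQ}^\delta(\lambda)$, for $\delta,\lambda\ge0$, is the unique strong solution of $dU_t=\delta\,dt+2\sqrt{U_t}\,dZ'_t$, $U_0=\lambda$, where $Z'$ is a real Brownian motion. The variable $U_t/t$ is noncentral chi-square, with degree $\delta$ and noncentrality $\lambda/t$ \cite[Chapter XI]{RY}.
\end{itemize}

\section{Some properties of Wishart processes}\label{sec1}

\subsection{The generator on exponentials}

For $h\in\Sd$, the martingale part of $\Tr(hX_t)$ in \eqref{sde} is $2\int\Tr(ah\sqrt{X_t}\,dW_t)$, with bracket $4\int\Tr(X_tha^Tah)\,dt$. The generator is therefore
\[
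L=\Tr\bigl([\bar\alpha+B(x)]D\bigr)+2\Tr(xDa^TaD),
\]
where $D$ does not act on the coefficient $x$. We write $P_tf(x)=\E[f(X_t)]$. For $q\in\Sp$, we set
\[
L_q=\alpha\Tr(qD)+2\Tr(xDqD),
\]
so that a Wishart process has generator $L_{a^Ta}+\Tr([bx+xb^T]D)$.

Let $\mathcal T$ be the convex set of complex symmetric matrices with positive definite real part. Each $s\in\mathcal T$ is invertible, and $s^{-1}\in\mathcal T$ because $s^{-1}+(s^{-1})^*=s^{-1}(s+s^*)(s^{-1})^*$. Using the branch of $\log\det$ on $\mathcal T$ that is real at real points, we define
\[
\varphi_s(x)=\det(s)^{-\alpha/2}\exp\bigl(-\tfrac12\Tr(s^{-1}x)\bigr),\qquad s\in\mathcal T .
\]
Complex $s$ is needed only in Appendix~\ref{appreg}. The next lemma says that $L_q$ translates $s$ in the direction $q$.

\begin{lemma}\label{transl}
For $q\in\Sp$ and $s\in\mathcal T$,
\begin{equation}\label{key}
L_q\varphi_s=\frac{d}{d\varepsilon}\Big|_{\varepsilon=0}\varphi_{s+\varepsilon q}.
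\end{equation}
\end{lemma}

\begin{proof}
Put $v=s^{-1}$. We have $D\varphi_s=-\frac12v\varphi_s$, while the derivatives of $s^{-1}$ and $\log\det s$ in the direction $q$ are $-vqv$ and $\Tr(qv)$. Both sides thus equal $\frac12[\Tr(xvqv)-\alpha\Tr(qv)]\varphi_s$.
\end{proof}

For integer $\alpha$, the function $Y\mapsto\varphi_s(Y^TY)$ is, up to a constant, a Gaussian density on $\alpha\times d$ matrices, and \eqref{key} is the heat equation.

\subsection{The transition kernels}

Set $m_t=e^{tb}$ and $q_t=\int_0^tm_ua^Ta\,m_u^T\,du$.

\begin{proposition}\label{laplace}
If $X\sim\WIS(x,\alpha,b,a)$, then $\E[\varphi_s(X_t)]=\varphi_{s+q_t}(m_txm_t^T)$ for all $s\in\mathcal T$.
\end{proposition}

\begin{proof}
For $u\in[0,t]$, write $m=m_{t-u}$ and $F(u,y)=\varphi_{s+q_{t-u}}(mym^T)$. In $\partial_uF$, differentiating $m$ gives $-\Tr([by+yb^T]D)F$. Differentiating $q_{t-u}$ gives $-(L_{ma^Tam^T}\varphi_{s+q_{t-u}})(mym^T)$ by \eqref{key}, and this is $-L_{a^Ta}F$ by the chain rule. Hence $\partial_uF+LF=0$. Since $F$ is bounded on $[0,t]\times\Sp$, the process $F(u,X_u)$ is a martingale.
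\end{proof}

For $q\in\Sp$, let $Q_q(x,\cdot)=\WIS(x,\alpha,0,\sqrt q;1)$. A law on $\Sp$ is determined by its Laplace transform, that is, by the integrals of the $\varphi_s$ with $s$ real. Proposition~\ref{laplace} therefore gives
\begin{equation}\label{kernel}
Q_q\varphi_s=\varphi_{s+q},\qquad \WIS(x,\alpha,b,a;t)=Q_{q_t}(m_txm_t^T,\cdot).
\end{equation}

\section{Exact simulation}\label{sec2}

\subsection{The splitting}

We obtain the commutation of the generators and the composition of the transitions together.

\begin{theorem}\label{split}
For all $q,q'\in\Sp$,
\[
L_{q+q'}=L_q+L_{q'},\qquad L_qL_{q'}=L_{q'}L_q,\qquad Q_qQ_{q'}=Q_{q+q'}.
\]
In particular, if $q_t=t\sum_{i=1}^nw_iw_i^T$, then starting from $m_txm_t^T$ and applying the kernels $Q_{tw_iw_i^T}$ in any order gives a sample of $\WIS(x,\alpha,b,a;t)$.
\end{theorem}

\begin{proof}
The first identity holds because $L_q$ is linear in $q$. By \eqref{key}, both $L_qL_{q'}\varphi_s$ and $L_{q'}L_q\varphi_s$ are the second derivative of $s\mapsto\varphi_s$ in the directions $q$ and $q'$. The commutator thus annihilates $e^{-\Tr(vx)/2}$ for every positive definite $v$. At each $x$, its symbol is a polynomial in $v$ that vanishes on an open set, so the commutator is zero. Finally, \eqref{kernel} gives $Q_qQ_{q'}\varphi_s=\varphi_{s+q+q'}=Q_{q+q'}\varphi_s$, and the last two claims follow.
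\end{proof}

With $b=0$, $a=I_d^n$ and $w_i=e_i$, this is Theorem~7 and Proposition~8 of \cite{AA}.

\subsection{Exact simulation in one direction}

It remains to sample $Q_{tww^T}$ for a vector $w\ne0$.

\begin{theorem}\label{rankone}
Suppose that
\begin{equation}\label{rep}
x=Y^TY+\lambda ww^T,\qquad Y\in\R^{r\times d},\quad 0\le r\le\alpha,\quad\lambda\ge0 .
\end{equation}
Let $Z$ be a Brownian motion in $\R^r$, and let $U\sim\mathrm{BESQ}^{\alpha-r}(\lambda)$ be driven by an independent Brownian motion $Z'$. Then
\begin{equation}\label{gram}
X_t=(Y+Z_tw^T)^T(Y+Z_tw^T)+U_t\,ww^T
\end{equation}
is the Wishart process with generator $L_{ww^T}$ started at $x$. In particular, $X_t\sim Q_{tww^T}(x,\cdot)$. Every $x\in\Sp$ has a representation \eqref{rep} with $r=d-1$.
\end{theorem}

\begin{proof}
Clearly $X_t\in\Sp$. Put $Y_t=Y+Z_tw^T$ and $dM_t=Y_t^T\,dZ_t+\sqrt{U_t}\,w\,dZ'_t$. It\^o's formula gives
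\begin{equation}\label{ito}
dX_t=\alpha ww^T\,dt+dM_t\,w^T+w\,dM_t^T,\qquad d\langle M\rangle_t=(Y_t^TY_t+U_tww^T)\,dt=X_t\,dt .
\end{equation}
So $\Tr(hX_t)$ has drift $\alpha\Tr(hww^T)$ and bracket $4\int\Tr(X_thww^Th)\,dt$ for every $h\in\Sd$. Hence $X$ solves the martingale problem for $L_{ww^T}$.

For the last claim, write $x=R^TR$ with $R$ square. Since $\R^d/\R w$ has dimension $d-1$, some unit vector $z$ satisfies $R^Tz=\mu w$ with $\mu\in\R$. Multiply $R$ on the left by an orthogonal matrix whose last row is $z^T$. The last row becomes $\mu w^T$. Take the other rows for $Y$, and $\lambda=\mu^2$.
\end{proof}

Theorems~\ref{split} and~\ref{rankone} prove the exact simulation result for all $x\in\Sp$, all $a,b$ and all $\alpha\ge d-1$.

\begin{remark}\label{compare}
Theorem~9 of \cite{AA} corresponds to one choice of \eqref{rep} for $w=e_1$. Write $(x_{i,j})_{i,j\ge2}=cc^T$, where $c$ has $r$ independent columns. Since $x\in\Sp$, the vector $(x_{1,j})_{j\ge2}$ is orthogonal to $\ker c^T$, so it equals $cu$ for some $u\in\R^r$. Evaluating the quadratic form $x$ at $(1,-z)$, with $c^Tz=u$, gives $\lambda:=x_{1,1}-|u|^2\ge0$. Then \eqref{rep} holds with $Y=(u\ \ c^T)$, and \eqref{gram} is their explicit solution. Their SDE keeps the lower right block fixed and reads
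\[
((X_t)_{1,j})_{j\ge2}=c(u+Z_t),\quad
d(X_t)_{1,1}=\alpha\,dt+2\sqrt{(X_t)_{1,1}-|u+Z_t|^2}\,dZ'_t+2(u+Z_t)^TdZ_t .
\]
This is the $\mathrm{BESQ}^{\alpha-r}$ equation for $(X_t)_{1,1}-|u+Z_t|^2$, so it has a unique strong solution.
\end{remark}

\subsection{Exact simulation in $O(d^3)$ operations}

Any representation \eqref{rep} may be used, and a triangular factor displays one in its last row. This suggests the following algorithm. The factorizations in step~1 are Cholesky factorizations of semidefinite matrices \cite[Section 4.2]{GVL}.

\medskip
\noindent\textbf{Algorithm 1.}
\begin{enumerate}
\item Find an invertible $\theta$ with $q_t=t\,\theta I_d^n\theta^T$, and an upper triangular $R$ with $\theta R^TR\theta^T=m_txm_t^T$.
\item For $i=d,d-1,\dots,1$:
\begin{enumerate}
\item If $i\le n$, add independent $\mathcal N(0,t)$ variables to $R_{1,d},\dots,R_{d-1,d}$, and replace $R_{d,d}$ by $\sqrt{U_t}$, for an independent $U\sim\mathrm{BESQ}^{\alpha-d+1}(R_{d,d}^2)$.
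\item Move the last column of $R$, and that of $\theta$, to the first position. For $j=d,\dots,2$, rotate rows $j-1$ and $j$ of $R$ so as to cancel $R_{j,1}$.
\end{enumerate}
\item Return $\theta R^TR\theta^T$.
\end{enumerate}

\begin{corollary}\label{cubic}
Algorithm 1 samples $\WIS(x,\alpha,b,a;t)$. Given $m_t$ and $q_t$, it uses $O(d^3)$ operations, $n(d-1)$ Gaussian variables and $n$ noncentral chi-square variables.
\end{corollary}

\begin{proof}
Step (b) does not change $\theta R^TR\theta^T$. Just after the columns are moved, row $j$ of $R$ is supported on $\{1\}\cup\{j+1,\dots,d\}$. The rotation of rows $j-1$ and $j$ leaves row $j$ supported on $\{j,\dots,d\}$, and row $j-1$ on $\{1\}\cup\{j,\dots,d\}$. So $R$ is upper triangular again, at a cost $O(d^2)$.

Let $w_1,\dots,w_d$ be the columns of the initial $\theta$, so that $q_t=t\sum_{i\le n}w_iw_i^T$. At pass $i$, the last column of $\theta$ is $w_i$, and the last row of $R\theta^T$ is $R_{d,d}w_i^T$. Step (a) is therefore \eqref{gram}, with $Y$ the first $d-1$ rows of $R\theta^T$ and $\lambda=R_{d,d}^2$. Theorem~\ref{split} identifies the law of the output.
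\end{proof}

\section{High-order discretization schemes}\label{sec3}

We fix a horizon $T$ and an integer $\nu\ge1$. Below, $t\in(0,T]$. Constants $C$ may depend on $T$, on the parameters, on the scheme and on the degrees involved, but not on $t$, $x$, the number $N$ of steps or the test function.

\subsection{Weak error analysis}

The coefficients of \eqref{sde} grow at most linearly, so the Burkholder--Davis--Gundy and Gronwall inequalities give
\begin{equation}\label{incr}
\E|X_t-x|^{2k}\le Ct^k\wt x^{2k}.
\end{equation}
Since $L$ preserves the finite-dimensional space $\Pol_k$, It\^o's formula then gives
\begin{equation}\label{poly}
P_t=e^{tL}\ \text{ on }\Pol_k,\qquad\text{and in particular}\qquad Q_q=e^{L_q}\ \text{ on }\Pol_k .
\end{equation}

A scheme is a family $(K_t)$ of Markov kernels on $\Sp$. We call it \emph{$\nu$-accurate} if, for every $k$,
\begin{equation}\label{acc}
|K_tp(x)-P_tp(x)|\le C\|p\|\,t^{\nu+1}\wt x^k,\qquad p\in\Pol_k,\ x\in\Sp .
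\end{equation}
The power of $\wt x$ is the degree of $p$. Because of this, the one condition \eqref{acc} gives both consistency and bounded moments. We need two estimates, which are proved in the Appendix.

\begin{lemma}\label{taylor}
Let $(K_t)$ be $\nu$-accurate for an affine diffusion. If $g$ is smooth on $\Sp$ and $\ell$ is even, then
$|K_tg(x)-P_tg(x)|\le C\|g\|_{2\nu+2,\ell}\,t^{\nu+1}\wt x^{\ell+2\nu+2}$.
\end{lemma}

\begin{lemma}\label{reg}
For a Wishart process and $f\in\mathcal C_c^\infty(\Sd)$, the function $P_tf$ is smooth on $\Sp$, and $\|P_tf\|_{j,\ell}\le C\|f\|_{dj,\ell}$ for $0\le t\le T$.
\end{lemma}

\begin{proposition}\label{weak}
Let $(K_t)$ be $\nu$-accurate for a Wishart process. Let $f\in\Cpol$, and take an even $\ell$ such that $\|f\|_{d(2\nu+2),\ell}<\infty$. Then, for all $N\ge1$,
\[
\bigl|K_{T/N}^Nf(x)-P_Tf(x)\bigr|\le CN^{-\nu}\|f\|_{d(2\nu+2),\ell}\,\wt x^{\ell+2\nu+2}.
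\]
\end{proposition}

\begin{proof}
Put $t=T/N$. Applying \eqref{poly} and \eqref{acc} to $p=\wt\cdot^k$ gives $K_tp\le(1+Ct)p$, and so $K_t^ip\le e^{CT}p$ for $i\le N$. If $f$ has compact support, the claim follows from this bound, Lemmas~\ref{taylor} and~\ref{reg}, and the identity
\[
K_t^Nf-P_Tf=\sum_{i=0}^{N-1}K_t^i(K_t-P_t)P_{(N-1-i)t}f .
\]
In general, take $\chi\in\mathcal C_c^\infty(\Sd)$ equal to $1$ near $0$, and set $f_\rho=f\chi(\cdot/\rho)$. For $\rho\ge1$ we have $\|f_\rho\|_{j,\ell}\le C\|f\|_{j,\ell}$. Apply the estimate to $f_\rho$ and let $\rho\to\infty$, using dominated convergence.
\end{proof}

\subsection{Schemes for Wishart processes}

As in \cite{AA}, we replace the random variables in \eqref{gram} by cheaper ones. We replace $Z_t$ by $\sqrt t\,\hat G$. The coordinates of $\hat G$ are independent copies of a variable that has all moments finite and matches those of $\mathcal N(0,1)$ up to order $2\nu+1$. We replace $U_t$, where $U\sim\mathrm{BESQ}^\delta(\lambda)$, by an independent variable $\hat U_t^\lambda\ge0$ such that, for every $k$,
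\begin{equation}\label{scalar}
\Delta_k(t,\lambda):=\bigl|\E[(\hat U_t^\lambda)^k]-\E[U_t^k]\bigr|\le Ct^{\nu+1}(1+\lambda)^k .
\end{equation}
Only finitely many values $\delta=\alpha-r$ will occur.

The schemes of Alfonsi \cite{A10} of orders $\nu=2,3$, which are those used in \cite{AA}, satisfy \eqref{scalar}. We take two facts from \cite{A10}. First, for each $k$ there are $C,\eta>0$ such that $\Delta_k(t,\lambda)\le Ct^{\nu+1}$ for $t<\eta$ and $\lambda\le1$. This is their potential order $\nu$, applied to $u\mapsto u^k$. Second, without mean reversion their formulas are homogeneous: $\hat U_{ct}^{c\lambda}$ has the law of $c\,\hat U_t^\lambda$. Indeed, above a threshold proportional to $t$ they compose maps $u\mapsto u+\kappa t$ and $u\mapsto((\sqrt u+\kappa\sqrt t)^+)^2$, and below it they use a two-point law built from the first moments of $U_t$. The exact law scales in the same way. Taking $c=\min(1,\eta/(2T))/(1+\lambda)$, we get
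\[
\Delta_k(t,\lambda)=c^{-k}\Delta_k(ct,c\lambda)\le Cc^{-k}t^{\nu+1},
\]
which is \eqref{scalar}.

We now define the scheme. For each $t$, write $q_t=t\sum_{i=1}^nw_iw_i^T$ with $n\le d$ and $w_i\ne0$, and set $\xi_0=m_txm_t^T$. For $i=1,\dots,n$, choose a representation $\xi_{i-1}=Y^TY+\lambda w_iw_i^T$ as in \eqref{rep}, with $r\le d$. The choice may be any measurable function of $x$ and of the earlier draws. With fresh variables $\hat G$ and $\hat U_t^\lambda$, set
\begin{equation}\label{step}
\xi_i=(Y+\sqrt t\,\hat Gw_i^T)^T(Y+\sqrt t\,\hat Gw_i^T)+\hat U_t^\lambda\,w_iw_i^T\in\Sp .
\end{equation}
Let $K_t(x,\cdot)$ be the law of $\xi_n$.

\begin{theorem}\label{high}
For all $a,b$ and all $\alpha\ge d-1$, this scheme is $\nu$-accurate for $\WIS(\cdot,\alpha,b,a)$. Hence $|K_{T/N}^Nf(x)-P_Tf(x)|=O(N^{-\nu})$ for every $f\in\Cpol$.
\end{theorem}

\begin{proof}
Consider step $i$, conditionally on the past, and write $w=w_i$, $\xi=\xi_{i-1}$, $\hat U=\hat U_t^\lambda$. We have $|w|^2\le\Tr(q_t)/t\le C$ and $|Y|^2+\lambda|w|^2=\Tr\xi$. Thus
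\begin{equation}\label{size}
|Y|^2\le\wt\xi,\qquad(1+\lambda)|w|^2\le C\wt\xi .
\end{equation}
Expanding \eqref{step} gives
\[
\xi_i=Y^TY+\sqrt t\,(Y^T\hat Gw^T+w\hat G^TY)+t|\hat G|^2ww^T+\hat Uww^T .
\]
A monomial of degree at most $k$ in $\xi_i$ is therefore a sum of a bounded number of terms $c\,(\sqrt t\,\hat G)^\gamma\hat U^j$, with $j\le k$ and $|c|\le C|w|^{2j}\wt\xi^{k-j}$. The exact sample \eqref{gram} has the same expansion, with $(Z_t,U_t)$ in place of $(\sqrt t\,\hat G,\hat U)$.

The expectations of $(\sqrt t\,\hat G)^\gamma$ and $Z_t^\gamma$ are bounded. They are equal if $|\gamma|\le2\nu+1$, and both are $O(t^{\nu+1})$ otherwise. By independence, \eqref{scalar} and the bound $\E[U_t^j]\le C(1+\lambda)^j$, corresponding terms differ in expectation by at most $C|c|\,t^{\nu+1}(1+\lambda)^j$. Put $Q^{(i)}=Q_{tw_iw_i^T}$. Using \eqref{size}, we obtain
\begin{equation}\label{onestep}
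\bigl|\E[p(\xi_i)\mid\text{past}]-Q^{(i)}p(\xi_{i-1})\bigr|\le C\|p\|\,t^{\nu+1}\wt{\xi_{i-1}}^k,\qquad p\in\Pol_k .
\end{equation}

By \eqref{poly}, the operators $Q^{(i)}$ are uniformly bounded on $\Pol_k$. So \eqref{onestep} with $p=\wt\cdot^k$ gives $\E\wt{\xi_i}^k\le C\wt x^k$ for all $i$. For $p\in\Pol_k$, set $p_n=p$ and $p_{i-1}=Q^{(i)}p_i$. Theorem~\ref{split} gives $P_tp(x)=p_0(\xi_0)$, and hence
\[
K_tp(x)-P_tp(x)=\sum_{i=1}^n\E\bigl[p_i(\xi_i)-Q^{(i)}p_i(\xi_{i-1})\bigr].
\]
Now \eqref{onestep} yields \eqref{acc}, and Proposition~\ref{weak} completes the proof.
\end{proof}

The scheme of \cite[Theorem 18]{AA} writes $q_t=t\,\theta_tI_d^n\theta_t^T$ and moves in the directions $e_i$, after conjugation by $\theta_t^{-1}$. In the original coordinates, this is \eqref{step} with $\nu=3$, $w_i=\theta_te_i$ and the representations of Remark~\ref{compare}. Their theorem is thus a case of Theorem~\ref{high}. Their restriction on $(a,b)$ serves to bound $\theta_t^{-1}$, which does not enter \eqref{size}. Algorithm~1, run with $\hat G$ and $\hat U$, is another case, and it costs $O(d^3)$ per time step.

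\subsection{Second-order schemes for affine diffusions}

Return to the general equation \eqref{sde}. Choose $\beta\ge d-1$ with $\bar\alpha-\beta a^Ta\in\Sp$; the value $d-1$ is always allowed. Then $L=L'+L''$, where $L''$ generates $\WIS(\cdot,\beta,0,a)$ and
\[
L'=\Tr\bigl([\bar\alpha-\beta a^Ta+B(x)]D\bigr).
\]
The operator $L'$ generates an affine flow, which preserves $\Sp$ by Theorem~\ref{exist} with $a=0$. Let $\Phi_t$ denote composition with this flow. Let $K''_t$ be a $2$-accurate scheme for $L''$, given by Theorem~\ref{high}. We combine them by Strang's method \cite{Strang}.

\begin{theorem}\label{affine}
The schemes $K_t=\Phi_{t/2}K''_t\Phi_{t/2}$ and $K_t=\frac12(\Phi_tK''_t+K''_t\Phi_t)$ are $2$-accurate for \eqref{sde}. For $g$ smooth on $\Sp$ and $\ell$ even, they satisfy
\begin{equation}\label{potential}
\bigl|K_tg-g-tLg-\tfrac12t^2L^2g\bigr|\le C\|g\|_{6,\ell}\,t^3\wt\cdot^{\ell+6}.
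\end{equation}
In the Wishart case, $|K_{T/N}^Nf(x)-P_Tf(x)|=O(N^{-2})$ for every $f\in\Cpol$.
\end{theorem}

\begin{proof}
On $\Pol_k$, the operator $\Phi_t=e^{tL'}$ is uniformly bounded. Replacing $K''_t$ by $e^{tL''}$ therefore changes $K_tp(x)$ by at most $C\|p\|t^3\wt x^k$. On this finite-dimensional space, the power series of $e^{tL'/2}e^{tL''}e^{tL'/2}$ and of $\frac12(e^{tL'}e^{tL''}+e^{tL''}e^{tL'})$ agree with that of $e^{tL}$ up to order two. This proves \eqref{acc}. Three applications of It\^o's formula give \eqref{potential} with $P_t$ in place of $K_t$, and Lemma~\ref{taylor} transfers it to $K_t$. The last claim is Proposition~\ref{weak}.
\end{proof}

Estimate \eqref{potential} implies that $K_t$ is a potential second-order scheme in the sense of \cite{AA}. Their Theorem~20 is the case where $\beta$ is as large as possible. Their Theorem~22 is the case $\beta=r=d$, $\lambda=0$, where $U=\hat U=0$ and the square factor $Y$ is carried from one direction to the next.

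\section{Conclusion and prospects}

The translation identity \eqref{key} and the Gram formula \eqref{gram} suffice to sample every Wishart process with $\alpha\ge d-1$. Together with a comparison of moments, they also give schemes of high order for all $a$ and $b$.

We leave two questions aside. For general affine diffusions, we obtain the local estimate \eqref{potential} but not the global rate, as in \cite{AA}; an analogue of Lemma~\ref{reg} would give it. Also, Corollary~\ref{cubic} counts operations in exact arithmetic, and we have not measured running times.

\appendix
\section{Proofs of Section \ref{sec3}}

\subsection{Proof of Lemma \ref{taylor}}

Fix $x$. Expanding $(y-x)^\gamma$ in powers of $y$ and applying \eqref{acc} to each power gives
\begin{equation}\label{central}
\bigl|(K_t-P_t)[(\cdot-x)^\gamma](x)\bigr|\le Ct^{\nu+1}\wt x^{|\gamma|}.
\end{equation}
For even $j$, the function $|y-x|^j$ is a combination of the $(y-x)^\gamma$ with $|\gamma|=j$. By \eqref{incr} and \eqref{central}, its integrals against $P_t(x,dy)$ and $K_t(x,dy)$ are both at most $Ct^{\nu+1}\wt x^j$ when $j\ge2\nu+2$. Since $\Sp$ is convex, Taylor's formula gives
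\[
\Bigl|g(y)-\sum_{|\gamma|\le2\nu+1}\frac{\partial^\gamma g(x)}{\gamma!}(y-x)^\gamma\Bigr|
\le C\|g\|_{2\nu+2,\ell}\bigl(\wt x^\ell+|y-x|^\ell\bigr)|y-x|^{2\nu+2},\qquad y\in\Sp .
\]
Use \eqref{central} for the polynomial part. For the remainder, use the preceding bound with $j=2\nu+2$ and $j=\ell+2\nu+2$. \qed

\subsection{Proof of Lemma \ref{reg}}\label{appreg}

We write $Q_q^\alpha$ to display the degree. For $v\in\mathcal T$, put $\psi_v(x)=e^{-\Tr(vx)/2}$ and $s=v^{-1}$. By \eqref{kernel},
\[
Q_q^\alpha\psi_v(x)=\det(s)^{\alpha/2}\det(s+q)^{-\alpha/2}\exp\bigl(-\tfrac12\Tr((s+q)^{-1}x)\bigr).
\]
Since $(s+q)^{-1}=v\adj(I_d+qv)\det(s)/\det(s+q)$, the derivative in a direction $h\in\Sd$ is
\[
\partial_hQ_q^\alpha\psi_v=-\tfrac12\Tr\bigl(hv\adj(I_d+qv)\bigr)\,Q_q^{\alpha+2}\psi_v=Q_q^{\alpha+2}\Lambda_h\psi_v .
\]
Here $\Lambda_h=\Tr(hD\adj(I_d-2qD))$ is an operator of order at most $d$. Its coefficients are constant in $x$, and bounded when $h$ and $q$ are. Iterating, we get
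\begin{equation}\label{inter}
\partial_{h_1}\cdots\partial_{h_j}Q_q^\alpha f=Q_q^{\alpha+2j}\Lambda_{h_1}\cdots\Lambda_{h_j}f
\end{equation}
for $f=\psi_v$. Since $|\psi_v|\le1$ on $\Sp$, both sides are bounded there by a polynomial in $|v|$.

Now let $f\in\mathcal C_c^\infty(\Sd)$. Fourier inversion of $f(x)e^{\Tr(x)/2}$ gives $f=\int_{\Sd}\psi_{I_d+i\zeta}\,\sigma(\zeta)\,d\zeta$ for a Schwartz function $\sigma$. We may therefore differentiate under the integral and use Fubini's theorem. This shows that $Q_q^\alpha f$ is smooth on $\Sp$ and satisfies \eqref{inter}. By \eqref{poly}, $Q_q^{\alpha+2j}\wt\cdot^\ell\le C\wt\cdot^\ell$ for bounded $q$, so $\|Q_q^\alpha f\|_{j,\ell}\le C\|f\|_{dj,\ell}$. The lemma follows, because $P_tf(x)=(Q_{q_t}^\alpha f)(m_txm_t^T)$ and $m_t,q_t$ are bounded on $[0,T]$. \qed

\begin{thebibliography}{99}

\bibitem{AA} Ahdida, A. and Alfonsi, A. (2013). Exact and high-order discretization schemes for Wishart processes and their affine extensions. \textit{Ann. Appl. Probab.} \textbf{23} 1025--1073. arXiv:1006.2281.

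\bibitem{A10} Alfonsi, A. (2010). High order discretization schemes for the CIR process: Application to affine term structure and Heston models. \textit{Math. Comp.} \textbf{79} 209--237.

\bibitem{Abook} Alfonsi, A. (2015). \textit{Affine Diffusions and Related Processes: Simulation, Theory and Applications}. Springer, Cham.

\bibitem{AL} Alfonsi, A. and Lombardo, E. (2022). High order approximations of the Cox--Ingersoll--Ross process semigroup using random grids. arXiv:2209.13334.

\bibitem{Bru} Bru, M.-F. (1991). Wishart processes. \textit{J. Theoret. Probab.} \textbf{4} 725--751.

\bibitem{CFMT} Cuchiero, C., Filipovi\'c, D., Mayerhofer, E. and Teichmann, J. (2011). Affine processes on positive semidefinite matrices. \textit{Ann. Appl. Probab.} \textbf{21} 397--463.

\bibitem{CKT} Cuchiero, C., Keller-Ressel, M. and Teichmann, J. (2012). Polynomial processes and their applications to mathematical finance. \textit{Finance Stoch.} \textbf{16} 711--740.

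\bibitem{GMO} Genest, C., MacKay, A. and Ouimet, F. (2025). On noncentral Wishart mixtures of noncentral Wisharts and their use for testing random effects in factorial design models. arXiv:2502.13711.

\bibitem{Gleser} Gleser, L. J. (1976). A canonical representation for the noncentral Wishart distribution useful for simulation. \textit{J. Amer. Statist. Assoc.} \textbf{71} 690--695.

\bibitem{GVL} Golub, G. H. and Van Loan, C. F. (1996). \textit{Matrix Computations}, 3rd ed. Johns Hopkins Univ. Press, Baltimore.

\bibitem{LM} Letac, G. and Massam, H. (2011). The Laplace transform $(\det s)^{-p}\exp\operatorname{tr}(s^{-1}w)$ and the existence of non-central Wishart distributions. arXiv:1108.2849.

\bibitem{Mil} Milstein, G. N. (1995). \textit{Numerical Integration of Stochastic Differential Equations}. Kluwer, Dordrecht.

\bibitem{OF} Odell, P. L. and Feiveson, A. H. (1966). A numerical procedure to generate a sample covariance matrix. \textit{J. Amer. Statist. Assoc.} \textbf{61} 199--203.

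\bibitem{RY} Revuz, D. and Yor, M. (1999). \textit{Continuous Martingales and Brownian Motion}, 3rd ed. Springer, Berlin.

\bibitem{Strang} Strang, G. (1968). On the construction and comparison of difference schemes. \textit{SIAM J. Numer. Anal.} \textbf{5} 506--517.

\bibitem{TT} Talay, D. and Tubaro, L. (1990). Expansion of the global error for numerical schemes solving stochastic differential equations. \textit{Stoch. Anal. Appl.} \textbf{8} 483--509.

\bibitem{Wang} Wang, H. (2026). A subharmonicity principle with applications to product inequalities. arXiv:2611.40994.

\end{thebibliography}
\end{document}
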